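\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathbf O}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}

\title{Which Numbers Divide the Dimensions of All Fixed Point Spaces of an Absolutely Irreducible Group Action?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Jorge Ize says that every absolutely irreducible real representation has an odd dimensional fixed point space. Lauterbach and Matthews refuted it in dimension $4$ and conjectured that counterexamples exist precisely in the dimensions divisible by $4$.

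We study the greatest common divisor of the dimensions of all fixed point spaces. For every finite group it is a power of two, and every power of two occurs. For solvable groups we determine all possibilities: a number $d\ge2$ divides all fixed point dimensions of some absolutely irreducible action on $\R^N$ if and only if $d$ is a power of two and $2d$ divides $N$. The case $d=2$ is the conjecture of Lauterbach and Matthews for solvable groups. Without solvability the condition $2d\mid N$ can be violated for every such $d$. Among the dimensions $2\bmod4$, those in which some finite group violates Ize's conjecture and those in which none does both have positive lower density.
\end{abstract}

\section{Introduction}

When a fully symmetric steady state of an equivariant differential equation loses stability, one looks for new steady states with less symmetry. Generically the symmetry group $G$ acts absolutely irreducibly on the kernel $V$ of the linearisation. The reduced problem is then a smooth equivariant map $F:V\times\R\to V$ with $F(0,\lambda)=0$ and $D_xF(0,\lambda)=\sigma(\lambda)\,\mathrm{id}$, where $\sigma(0)=0$. For each subgroup $H$ the fixed point space $V^H$ is invariant under $F$, and degree theory gives the following form of the Equivariant Branching Lemma.

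\begin{thm}[see \cite{ChL}]\label{thm:ebl}
If $\sigma'(0)\ne0$ and $\dim V^H$ is odd, then nonzero steady states in $V^H$ bifurcate from the origin.
\end{thm}

Field \cite{Fd} attributes to Ize the statement that such a subgroup always exists. Lauterbach and Matthews \cite{LM} disproved it with three infinite series of finite groups acting on $\R^4$. Lauterbach \cite{L} found a series on $\R^8$, and Lauterbach and Schwenker \cite{LSch} found one on $\R^8$ for which all fixed point dimensions are divisible by $4$. The computer search reported in \cite{LM} also produced examples in dimensions $12$, $16$ and $20$. It led to two conjectures: there are infinitely many counterexamples in each dimension $N\equiv0\bmod4$, and there are none for $N\equiv2\bmod4$. Ruan \cite{Ruan} proved the second statement for solvable groups and $N=6$.

These results all concern the number
\[
\delta(V)=\gcd\{\dim V^H : H\le G\}.
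\]
It divides $N=\dim V$, and it does not change if $H$ is restricted to isotropy subgroups. Ize's conjecture says that $\delta(V)$ is odd. The series of \cite{LM} have $\delta=2$, and the eight dimensional series of \cite{LSch} has $\delta=4$.

In this paper we determine all values of $\delta$ for finite groups, and all pairs $(N,\delta)$ for finite solvable groups. In particular we prove the first conjecture of \cite{LM}, and we prove the second one for solvable groups in every dimension. Thus Theorem~\ref{thm:ebl} applies to every solvable group if $4\nmid N$. For arbitrary finite groups we show that the second conjecture holds in a positive proportion of dimensions and fails in a positive proportion. We do not determine these two sets exactly.

Section~\ref{sec:not} fixes notation and lists the results we quote. The groups and the main theorems are in Section~\ref{sec:series}, and the proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:rem} describes what remains open.

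\section{Permutation characters, Real representations and notation}\label{sec:not}

All groups are finite. Unless stated otherwise, $V$ is an absolutely irreducible real representation of $G$ with dimension $N$, character $\chi$ and complexification $V_\C$. The linear characters $\lambda$ of an abelian subgroup which occur in $V_\C$ are its \emph{weights}, and $V_\lambda\subset V_\C$ denotes the weight space. We write $v$ for the $2$-adic valuation, $\mu$ and $\varphi$ for the functions of M\"obius and Euler, and $C^\times$ for the set of generators of a cyclic group $C$. Congruences are taken in the ring of algebraic integers. Clifford theory is used as in \cite{Is}.

By Frobenius reciprocity, $\delta(V)$ divides $\langle\chi|_H,\rho\rangle$ for every virtual permutation character $\rho$ of a subgroup $H$. The definition of $\delta$ makes sense for any real or complex representation $W$, and Mackey's formula gives
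\begin{equation}\label{eq:mackey}
\delta(W)\mid\delta(\Ind W).
\end{equation}
We quote four results.

\begin{itemize}
\item[(A)] (Solomon, \cite[Theorem 8.10]{Is}.) For each prime $p$ there is a relation $m1_G=\sum a_H\Ind_H^G1$ with integers $m$, $a_H$ and $p\nmid m$. Here each $H$ has the form $C\rtimes P$, with $C$ a cyclic $p'$-group and $P$ a $p$-group.

\item[(B)] A real representation of a $2$-group with rational character is defined over $\Q$ (Roquette \cite{Roq}). Its character is therefore a virtual permutation character (Ritter \cite{Rit}, Segal \cite{Seg}).

\item[(C)] (Malzan, see \cite{Is77}.) A group with exactly one involution and a faithful absolutely irreducible real representation has order $2$.

\item[(D)] Let $E$ be extraspecial of odd prime exponent $p$, so that $\Aut(E)=\Inn(E)\rtimes\GSp$, where $\GSp$ is the group of symplectic similitudes of $E/Z(E)$. For a character $\lambda\ne1$ of $Z(E)$, the irreducible representation of $E$ over $\lambda$ extends to the Weil representation $\omega_\lambda$ of $E\rtimes\Sp$. Its character $\Psi_\lambda$ on $\Sp$ takes only values $\pm(\sqrt{p^*})^a$ with integers $a\ge0$, where $p^*=\pm p\equiv1\bmod4$ \cite[Theorem 1A]{Th}.
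\end{itemize}

The linear characters of $\Sp$ have order dividing $3$, so the last property in (D) determines the extension. Hence Galois automorphisms and elements of $\GSp$ permute the $\omega_\lambda$ as they permute the $\lambda$. Note also that $\Psi_\lambda\equiv1\bmod2$.

Let $K$ have index at most $2$ in a group $P$. Following \cite{AS}, a \emph{Real} representation of $P$ is a complex vector space on which $K$ acts linearly and $P\setminus K$ acts antilinearly. We call the character $x$ of $K$ on this space a Real character. The underlying real representation of $P$ has character $x+\bar x$ on $K$ and $0$ outside $K$. Sums and products of Real characters are Real. For $t\in P\setminus K$ and an irreducible character $\tau$ of $K$ put $\tau^*=\overline{\tau^t}$. Then $\tau+\tau^*$ is always Real. The character $\tau$ itself is Real if and only if $\sum_{y\in P\setminus K}\tau(y^2)=|K|$, and this condition is Galois invariant.

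The basic example is a weight space $V_\lambda$, where $K$ fixes $\lambda$ and $P\setminus K$ inverts it. Here $t\in P\setminus K$ acts by $t$ followed by complex conjugation.

\section{Series of groups}\label{sec:series}

Let $d\ge2$ be a power of two. Choose a prime $p>3$ with $p\equiv1\bmod d$, an integer $b\equiv1\bmod3$ of order $d$ modulo $p$, and a primitive $3p$-th root of unity $\zeta$. On $\R^{2d}=\C^d$ define
\begin{align*}
a(z_0,\dots,z_{d-1})&=(\zeta z_0,\zeta^bz_1,\dots,\zeta^{b^{d-1}}z_{d-1}),\\
s(z_0,\dots,z_{d-1})&=(z_1,\dots,z_{d-1},-z_0),\\
t(z_0,\dots,z_{d-1})&=(\bar z_0,\dots,\bar z_{d-1}).
\end{align*}
Our first series is
\[
G_1(d,p,n)=\langle a,s,t\rangle\wr\Z_n\subset\OO(2dn),\qquad n\ge1 .
\]
For the second one let $q=2^{jd}>4$ and put
\[
G_2(d,q)=\SL_2(q)\rtimes\Z_{2d},
\]
where a generator of $\Z_{2d}$ acts by the field automorphism $y\mapsto y^{2^j}$ of order $d$.

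\begin{thm}\label{thm:series}
\begin{enumerate}
\item The group $G_1(d,p,n)$ is solvable and acts absolutely irreducibly on $\R^{2dn}$. All fixed point dimensions are divisible by $d$, and the dimension $d$ occurs.
\item The group $G_2(d,q)$ acts absolutely irreducibly on $\R^{d(q+1)}$ with $\delta=d$.
\end{enumerate}
\end{thm}

Our main result shows that no other values $\delta>1$ are possible, and that for solvable groups the first series exhausts the possible dimensions.

\begin{thm}\label{thm:main}
Let $N\ge2$.
\begin{enumerate}
\item For every absolutely irreducible action of a finite group on $\R^N$, the number $\delta$ is a power of two and a proper divisor of $N$.
\item If the group is solvable and $N$ is even, then $N/\delta$ is even.
\item Let $d\ge2$ be any integer. There is a solvable group acting absolutely irreducibly on $\R^N$ with all fixed point dimensions divisible by $d$ if and only if $d$ is a power of two and $2d\mid N$. In that case there are infinitely many such groups with $\delta=d$.
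\end{enumerate}
\end{thm}

The value $\delta=1$ occurs in every dimension, for instance for $\{\pm1\}\wr\Z_N$. The second series shows that solvability is needed in part 2, whatever the power of two in $N$. Nevertheless, in many dimensions $2\bmod4$ no hypothesis on the group is required.

\begin{thm}\label{thm:density}
Let $\mathcal I$ be the set of those $N$ for which some finite group acts absolutely irreducibly on $\R^N$ without an odd dimensional fixed point space. Then $\mathcal I$ contains all multiples of $4$. Among the numbers $N\equiv2\bmod4$, both $\mathcal I$ and its complement have positive lower density.
\end{thm}

Only the statement about the complement of $\mathcal I$ uses the classification of finite simple groups.

\section{Proofs}\label{sec:proofs}

We begin with two lemmas which hold for all finite groups.

\begin{lem}\label{lem:two}
The number $\delta(V)$ is a power of two. If $N\ge2$, then $\delta(V)<N$.
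\end{lem}

\begin{proof}
Let $p$ be an odd prime. The Frobenius--Schur indicator of $\chi$ is $1$. Pairing the relation (A) with the class function $g\mapsto\chi(g^2)$ therefore gives
\[
m=\sum_Ha_H\,\frac1{|H|}\sum_{h\in H}\chi(h^2).
\]
A $p$-group acts trivially on a cyclic $2$-group. So each $H$ is a product $T\times H_1$, with $T$ a cyclic $2$-group and $|H_1|$ odd. Squaring maps $H$ onto the subgroup $H^2=T^2\times H_1$, with fibres of equal size. Hence $m=\sum a_H\dim V^{H^2}$, and $p\nmid\delta(V)$.

Now let $N\ge2$ and assume that $G$ acts faithfully. Its order is even, since $\chi$ is real and nontrivial. By (C) it has an involution other than $-1$, and the fixed point space of this involution is neither $0$ nor $V$.
\end{proof}

\begin{lem}\label{lem:block}
Let $A$ be normal in $G$, let $L$ be the kernel of an irreducible constituent of $V_\C|_A$, and put $Y=N_G(L)$ and $V_1=V^L$. Then $Y$ acts absolutely irreducibly on $V_1$, we have $V=\Ind_Y^GV_1$, and $\delta(V)\mid\delta(V_1)$.
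\end{lem}

\begin{proof}
The kernels of the constituents are the conjugates of $L$. Thus $V_1$ collects the constituents with kernel exactly $L$, and $V$ is the direct sum of the \emph{blocks} $gV_1$, $g\in G/Y$. This gives the first two claims. For $H\le Y$ we have $V_1^H=V^{HL}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:series}}

1. We have $sas^{-1}=a^b$, $tat=a^{-1}$, $st=ts$ and $s^d=-1$. So $H=\langle a,s,t\rangle$ is the solvable group $\Z_{3p}\rtimes(\Z_{2d}\times\Z_2)$. The $2d$ eigenvalues $\zeta^{\pm b^i}$ of $a$ are distinct, and $\langle s,t\rangle$ permutes the eigenlines transitively. Hence $H$ acts absolutely irreducibly.

The isotropy subgroup of a nonzero point meets $\langle a\rangle$ trivially and does not contain $-1$. It is therefore conjugate to a subgroup of $\langle s\rangle\times\langle t\rangle$ which meets $\langle s\rangle$ trivially, that is, to $1$, $\langle t\rangle$ or $\langle-t\rangle$. The fixed point spaces of these groups have dimensions $2d$, $d$ and $d$.

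The representation of $H\wr\Z_n$ is induced from the action of $H^n$ on the first copy of $\R^{2d}$. It is absolutely irreducible because the $n$ copies are inequivalent for $H^n$. By \eqref{eq:mackey} all fixed point dimensions are divisible by $d$, and $\langle t\rangle\times H^{n-1}$ has a fixed point space of dimension $d$.

\medskip
2. Let $S=\SL_2(q)$, let $B$ be its upper triangular subgroup, and let $\lambda$ be a faithful character of $\F_q^\times$, regarded as a character of $B$. The character $\theta_\lambda=\Ind_B^S\lambda$ is irreducible and real valued of odd degree $q+1$, so it belongs to a real representation. We have $\theta_\lambda=\theta_{\lambda'}$ only if $\lambda'=\lambda^{\pm1}$.

Let $s$ generate $\Z_{2d}$ and let $\varepsilon$ be the sign character of the central subgroup $\langle s^d\rangle$. Since $q>4$, we have $2^{ji}\not\equiv\pm1\bmod(q-1)$ for $0<i<d$. So $\theta_\lambda\otimes\varepsilon$ has $d$ distinct conjugates, and it induces an absolutely irreducible real representation $V$ of dimension $d(q+1)$.

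Induction in stages shows that $V_\C$ is induced from
\[
\Theta=\Ind_{B\times\langle s^d\rangle}^{B\langle s\rangle}(\lambda\otimes\varepsilon).
\]
This representation has dimension $d$ and factors through $\F_q^\times\rtimes\langle s\rangle$. In that group each element of prime order lies in $\F_q^\times$ or equals $s^d$, and so it fixes no nonzero vector. Thus all fixed point spaces of $\Theta$ have dimension $0$ or $d$. Now \eqref{eq:mackey} gives $d\mid\delta(V)$, and Lemma~\ref{lem:two} gives equality.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Part 1 is Lemma~\ref{lem:two}. Part 3 follows from parts 1 and 2 and Theorem~\ref{thm:series}, since there are infinitely many choices for $p$. It remains to show that $v(\delta(V))<v(N)$ if $G$ is solvable and $N$ is even.

We use induction on $N$. Instead of $\delta$ we follow the multiplicities of $\chi$ in a restricted family of virtual permutation characters, chosen so that it is compatible with the inductive steps. This proves the inequality except in one extremal situation (Lemma~\ref{lem:ind}), which is then settled by a parity count (Lemmas~\ref{lem:count} and~\ref{lem:mono}). The first lemma describes where the induction stops. Its group theory is standard, compare \cite[\S1]{MW}.

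\begin{lem}\label{lem:struct}
Let $G\subset\OO(V)$ be solvable, and suppose that all its abelian normal subgroups are cyclic. Let $D$ be a maximal one, and let $F$ be the Fitting subgroup of $G_D=C_G(D)$. Then one of the following holds.
\begin{enumerate}
\item $G$ has a normal extraspecial subgroup $E$ of odd prime exponent with $Z(E)\le D$.
\item $Z(F)=D$, and $F/D$ is elementary abelian of order $4^e$. Let $\nu$ be a weight of $D$ and $K_1$ a Sylow $2$-subgroup of $G_D$. Then all irreducible constituents of $V_\nu|_{K_1}$ have degree divisible by $2^e$. If $e\le1$, then $V_\nu|_{K_1}$ is multiplicity free and $\dim V_\nu$ divides $4$. If $e=0$, then $G_D=D$.
\end{enumerate}
\end{lem}

\begin{proof}
Every abelian normal subgroup of $G$ inside $F$ lies in $D$. So $Z(F)=D$. Also $F$ has class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and not central. If a Sylow subgroup of $F/D$ had exponent $p^i$ with $i\ge2$, then the $p^{i-1}$-th powers of the $p$-elements of $F$ would generate an abelian normal subgroup not contained in $D$. So these Sylow subgroups are vector spaces, and the commutator makes them symplectic. If one of them is nonzero for an odd prime $p$, then $E=\{y\in F:y^p=1\}$ is a noncyclic normal subgroup with centre in $D$, and case 1 holds.

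Otherwise $|F/D|=4^e$. An automorphism of $F$ which is trivial on $D$ and on $F/D$ is inner, and $F$ contains its centraliser in $G_D$. Hence $G_D/F$ embeds in $\Sp_{2e}(2)$. The weight $\nu$ is faithful, $V_\nu$ is irreducible for $G_D$, and $F$ has a unique irreducible character $\theta$ over $\nu$. This character has degree $2^e$ and stays irreducible on $K_1\cap F$.

If $e\le1$, then $G_D/F\le S_3$ has cyclic Sylow subgroups, so $\theta$ extends to a character $\hat\theta$ of $G_D$. Then $V_\nu$ has character $\hat\theta\beta$, with $\beta$ an irreducible character of $G_D/F$. On $K_1$ the character $\beta$ is linear or a sum of two distinct linear characters. Gallagher's theorem finishes the proof.
\end{proof}

A \emph{marking} of $V$ is a cyclic normal subgroup $Z\ne1$ of odd squarefree order in the image of $G$ in $\OO(V)$. By irreducibility it acts freely on $V\setminus\{0\}$. A \emph{test} for a marked representation is a triple $(C,P,x)$ as follows.
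\begin{itemize}
\item $C\le G$ is cyclic of odd order and centralises $Z$.
\item $P\le G$ is a $2$-group, each element of which either centralises both $C$ and $Z$ or inverts both. The elements of the first kind form a subgroup, always called $K$.
\item $x$ is a Real character for $(P,K)$ with rational values.
\end{itemize}
We put
\[
T_V(C,P,x)=\frac2{|P|}\sum_{c\in C^\times}\sum_{u\in K}x(u)\chi(cu),\qquad
w(V)=\min_{(C,P,x)} v\bigl(T_V(C,P,x)\bigr).
\]
The same formula defines $T_W$ for any representation $W$ of $CP$. Enlarging the marking can only increase $w(V)$.

\begin{lem}\label{lem:test}
\begin{enumerate}
\item $T_V(C,P,x)$ is an integer multiple of $\delta(V)$. Hence $v(\delta(V))\le w(V)$.
\item If $P'\le P$ and $W=\Ind_{CP'}^{CP}W'$, then $T_W(C,P,x)=T_{W'}(C,P',x)$.
\item The number $w(V)$ for $G$ is at most the number $w(V)$ for the image of $G$ in $\OO(V)$.
\end{enumerate}
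\end{lem}

\begin{proof}
Let $\pi$ be the character of the real representation of $P$ underlying $x$, inflated to $CP$. By (B),
\[
\rho=\pi\cdot\sum_{C'\le C}\mu(|C:C'|)\,|C'|\,\Ind_{C'P}^{CP}1
\]
is a virtual permutation character. (Products of this kind are used in \cite{BD}.) Its value is $2|C|x(u)$ at $cu$ for $c\in C^\times$ and $u\in K$, and it vanishes elsewhere. So $T_V(C,P,x)=\langle\chi|_{CP},\rho\rangle$, which proves 1 and 2.

For 3, take a test $(\bar C,\bar P,x)$ in the image, and a subgroup $H\le G$ minimal among those mapping onto $\bar C\bar P$. The kernel lies in the Frattini subgroup of $H$, so the preimage $H_0$ of $\bar C\times\bar K$ in $H$ is nilpotent. Let $P$ be a Sylow $2$-subgroup of $H$ over $\bar P$. Lift a generator of $\bar C$ to an element $c\in H_0$ whose order has the same prime divisors. If there is some $t\in P\setminus H_0$, replace $c$ by $c(c^t)^{-1}$. This element still maps to a generator, its order has the same prime divisors, and $t$ inverts it. Now $(\langle c\rangle,P,x)$ is a test. Its value is that of the given test multiplied by the odd number $\varphi(|\langle c\rangle|)/\varphi(|\bar C|)$.
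\end{proof}

\begin{lem}\label{lem:abelian}
Let $G\subset\OO(V)$ have a marking $Z$ and a noncyclic abelian normal subgroup. Then $V=\Ind_Y^GV_1$, where $Y$ is a proper subgroup and $V_1$ is a marked absolutely irreducible real representation with $w(V)\le w(V_1)$.
\end{lem}

\begin{proof}
There is a noncyclic elementary abelian normal $\ell$-subgroup $A$ for some prime $\ell$. It centralises $Z$, and we may assume that it contains the Sylow $\ell$-subgroup of $Z$. Let $\lambda_1$ be a weight of $A$ and let $A_0$ be its kernel, which has index $\ell$. Take $Y=N_G(A_0)$ and $V_1=V^{A_0}$ as in Lemma~\ref{lem:block}. Mark $V_1$ by the image of $Z$ if $\ell=2$, and by the image of $ZA$ if $\ell$ is odd. Among the tests in $Y$ which attain $w(V_1)$, choose $(C,P,x)$ with $|P|$ minimal.

\smallskip
(a) The case $\ell=2$. Put $A'=C_{A_0}(C)$ and $P'=A'P$. We have $P'/A'=P/(P\cap A_0)$. So the vectors fixed by $P\cap A_0$ in the representation affording $x$ give a Real representation of $P'$, with a rational character $x'$. Then $(C,P',x')$ is a test for $V$. Averaging over $A'$ shows that its value is $T_{V^{A'}}(C,P,x')$.

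Only the weights of $A$ fixed by $C$ contribute to this number. Such a weight is trivial on $[A_0,C]$, so if it is trivial on $A'$, then it is trivial on $A_0$. The value is therefore $T_{V_1}(C,P,x')$. This equals $T_{V_1}(C,P,x)$, because $P\cap A_0$ acts trivially on $V_1$.

\smallskip
(b) The case of odd $\ell$. Fix $t\in P\setminus K$; if $P=K$, omit all conditions involving $t$. For $B=A$ and $B=A_0$ put
\[
B^-=\{a\in C_B(K):a^t=a^{-1}\}.
\]
Let $V(B)$ be the sum of the spaces $V_\lambda$ for which $\lambda$ is fixed by $C$ and trivial on $B^-$. This is a representation of $CP$. For $h\in C^\times$, $a\in B^-$ and $u\in K$, only the weights fixed by $C$ and by $u$ contribute to $\chi(hahu)$, and $a$ acts on each of these weight spaces as a scalar. Summing over $a$ gives
\begin{equation}\label{eq:isolate}
\frac2{|P|}\sum_{h\in C^\times}\sum_{a\in B^-}\sum_{u\in K}x(u)\chi(hahu)=|B^-|\,T_{V(B)}(C,P,x).
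\end{equation}
The products $hah$ run with constant multiplicity through those elements of $C_B(K)C$ which are inverted by $t$ and generate this group modulo $C_B(K)$. These elements form a union of sets $C'^\times$, and each $(C',P,x)$ is a test for $V$. So the left side of \eqref{eq:isolate} is a sum of values of tests. As $|B^-|$ is odd, the quotient $V'=V(A_0)/V(A)$ satisfies
\[
w(V)\le v\bigl(T_{V'}(C,P,x)\bigr).
\]

We show that the right side equals $w(V_1)$. Let $\varepsilon:P\to\{\pm1\}$ have kernel $K$. Then $A^-$ is the $\varepsilon$-isotypic component of the semisimple $\F_\ell P$-module $A$. Hence a weight on which $P$ acts by $\varepsilon$ is determined by its restriction to $A^-$. By the choice of the marking, $\lambda_1$ is such a weight, and it is fixed by $C$. In particular $\lambda_1|_{A^-}\ne1$. The weights of $V'$ are thus the $C$-fixed weights whose restriction to $A^-$ is a nontrivial power of $\lambda_1|_{A^-}$.

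It follows that $V'$ is the complexification of a sum of blocks $V_i$, one of which is $V_1$. These blocks are invariant under $C$ and permuted by $P$. The stabiliser $P_i$ of $V_i$ sends a weight of $V_i$ to powers of itself, and restriction to $A^-$ shows that it acts by $\varepsilon$. This has two consequences. First, $(C,P_i,x)$ is conjugate in $G$ to a test for $V_1$. Second, $P_i=P$ holds only for $V_i=V_1$. By Lemma~\ref{lem:test},
\[
T_{V'}(C,P,x)=\sum T_{V_i}(C,P_i,x),
\]
with one term for each orbit of $P$. The term of $V_1$ has valuation $w(V_1)$. All other terms have larger valuation, by the minimality of $|P|$.
\end{proof}

The next step uses the correspondence for fully ramified characters due to Isaacs \cite{Is73}. We have to check that it respects real structures and tests.

\begin{lem}\label{lem:weil}
Let $G\subset\OO(V)$ have a marking $Z$ and a normal extraspecial subgroup $E$ of odd prime exponent $p$, with $Z(E)\le Z$. Then there are a subgroup $U\ge Z$ of odd index and an absolutely irreducible real representation $X$ of $U$, marked by $Z$ and with character $\xi$, such that
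\begin{enumerate}
\item $N/\dim X$ is a power of $p$ greater than $1$;
\item $\chi\equiv\Ind_U^G\xi\bmod2$, and each Galois automorphism fixing $\xi$ fixes $\chi$;
\item $w(V)\le w(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ and $U_1$ be the preimages of $\GSp$ and $\Sp$ under $G\to\Aut(E)$. Then $G=EU$, $E\cap U=Z(E)$ and $EU_1=C_G(Z(E))$. The group $Z$ centralises $E$, so it lies in $U_1$. For a weight $\lambda$ of $Z(E)$ we regard $V_\lambda$ as an irreducible representation of $E\rtimes U_1$. Then
\[
V_\lambda=\omega_\lambda\otimes X_\lambda,\qquad X_\lambda=\Hom_E(\omega_\lambda,V_\lambda).
\]
Here $X_\lambda$ is irreducible for $U_1$ and has the same weights of $Z$ as $V_\lambda$. The representation $\Ind_{U_1}^UX_\lambda$ is irreducible. By the remark after (D) its weight spaces for $Z(E)$ are the various $X_\lambda$, and each Galois automorphism which fixes its character $\xi$ also fixes $\chi$.

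To see that $\xi$ belongs to a real representation $X$, take an involution in $\GSp$ with multiplier $-1$. It carries $\omega_\lambda$ to its complex conjugate. A corresponding antilinear intertwiner can be scaled to have square $\pm1$, and the sign is $+$ because $\dim\omega_\lambda$ is odd. So $\omega_\lambda$ is Real for $E\rtimes U^\pm$, where $U^\pm\le U$ consists of the elements which centralise or invert $Z(E)$. The same holds for $V_\lambda$, and hence $X_\lambda$ is Real for $U^\pm$. We have $U^\pm\ne U_1$ since $V$ is real. Inducing the underlying real representation from $U^\pm$ to $U$ gives $X$.

Statement 1 is now clear. Moreover $\Ind_{U_1}^{EU_1}X_\lambda=\overline{\Psi}_\lambda\otimes V_\lambda$, where $\Psi_\lambda$ is viewed on $EU_1/E$. Since $\Psi_\lambda\equiv1\bmod2$, this completes the proof of 2.

For 3, let $(C,P,x)$ be a test for $X$, and let $j\ge2$. For $z\in Z(E)$ and $g\in C\times K$ put
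\[
y(z,g)=\sum_{\lambda\ne1}\lambda(z)^{-1}\Psi_\lambda(g)^{2^j-1},
\]
the sum being over all nontrivial characters of $Z(E)$. This is a Real character of the abstract group $(Z(E)\times C)\rtimes P$, and it has rational values. Its weight spaces for $Z(E)\times C$ are Real representations of $P$, say with characters $y_\nu$. Galois automorphisms act independently on roots of unity of odd order and of $2$-power order. Hence each $y_\nu$ is rational and depends only on $\langle\nu\rangle$. So the function $u\mapsto y(z,cu)$ is an integer combination of the $y_\nu$, with coefficients depending only on the subgroup generated by $(z,c)$.

The power $\Psi_\lambda^{2^j}=\Psi^{2^j}$ is independent of $\lambda$, and orthogonality on $Z(E)$ gives
\[
\sum_{z\in Z(E)}y(z,cu)\chi(zcu)=p\,\Psi(cu)^{2^j}\xi(cu).
\]
Multiply by $2x(u)/|P|$ and sum over $c\in C^\times$ and $u\in K$. The left side becomes an integer combination of the test values $T_V(\langle zc\rangle,P,xy_\nu)$, so its valuation is at least $w(V)$. As $j\to\infty$, the integers $\Psi(cu)^{2^j}$ tend to $1$ in the $2$-adic sense, and the right side tends to $pT_X(C,P,x)$. Hence $w(V)\le v(T_X(C,P,x))$.
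\end{proof}

We now describe the extremal situation. Let $m>1$ be odd, and let $\Gamma$ be a $2$-subgroup of $(\Z/m)^\times$ which contains $-1$ and whose order divides $N$. Let $Y\le G$ have odd index, and let $\eta:Y\to\Z_m\rtimes\Gamma$ be a surjection. We identify $\Z_m$ with the $m$-th roots of unity, so that $\eta$ restricts to a linear character $\gamma$ of $W=\eta^{-1}(\Z_m)$. Call $V$ \emph{almost monomial} if such data exist with the following two properties:
\begin{itemize}
\item[(i)] $\chi\equiv\Ind_W^G\gamma\bmod2$ on the elements of odd order;
\item[(ii)] each element of $\Gamma$, acting on the $m$-th roots of unity, extends to a Galois automorphism which fixes $\chi$.
\end{itemize}

\begin{lem}\label{lem:ind}
If $G$ is solvable and $V$ is marked, then $w(V)\le v(N)$. If equality holds, then $V$ is almost monomial.
\end{lem}

\begin{proof}
We use induction on $N$. By Lemma~\ref{lem:test} we may assume $G\subset\OO(V)$. If Lemma~\ref{lem:abelian} applies, then
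\[
w(V)\le w(V_1)\le v(\dim V_1)\le v(N).
\]
In the case of equality the index is odd and $V_1$ is almost monomial, and hence so is $V$.

Otherwise choose $D\ge Z$ as in Lemma~\ref{lem:struct}. In case 1 of that lemma we enlarge $Z$ so that it contains $Z(E)$, and argue in the same way with Lemma~\ref{lem:weil}.

Suppose that case 2 holds. Let $D_1$ be the odd part of $D$ and put $G_0=C_G(D_1)$. Let $P$ be a Sylow $2$-subgroup of the group of elements which centralise or invert $D_1$. Since $V$ is real, $K=P\cap G_0$ has index $2$ in $P$. Put $K_1=K\cap G_D$. Let $\lambda$ be a weight of $D_1$ and let $\nu$ be a weight of $D$ over it. As $G_0/G_D$ is a $2$-group, we have
\[
V_\lambda|_K=\Ind_{K_1}^K(V_\nu|_{K_1}),
\]
and $K_1$ is the stabiliser in $K$ of the $2$-part of $\nu$. By the Clifford correspondence the constituents of $V_\lambda|_K$ are induced from those of $V_\nu|_{K_1}$, with the same multiplicities. Lemma~\ref{lem:struct} now shows that a constituent of degree at most $2$ has multiplicity one. It also shows that a linear constituent occurs only if $G_0=D$.

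For a constituent $\tau$ of $\chi|_K$, let $x_\tau$ be the sum of its distinct conjugates under $P$ and the Galois group. This character is rational, and $2x_\tau=x_\tau+x_\tau^*$ is Real.

If $\tau(1)\le2$, then $x_\tau$ itself is Real. Indeed, if $\tau^*\ne\tau$, then $x_\tau$ is a sum of pairs $\tau'+\tau'^*$. If $\tau^*=\tau$, then $P$ preserves the unique copy of $\tau$ in some Real representation $V_\lambda$. In that case $\tau$ and all its conjugates are Real.

We have $N=\sum\tau(1)\langle\chi|_K,x_\tau\rangle$, with one term for each $x_\tau$. Choose a term of valuation at most $v(N)$, and note that $T_V(1,P,x)=\langle\chi|_K,x\rangle$.
\begin{itemize}
\item If $\tau(1)\ge4$, the test $(1,P,2x_\tau)$ gives $w(V)<v(N)$.
\item If $\tau(1)=2$, the test $(1,P,x_\tau)$ gives $w(V)<v(N)$.
\item If $\tau(1)=1$, the test $(1,P,x_\tau)$ gives $w(V)\le v(N)$.
\end{itemize}
In the last case $G_0=D$, so $\chi=\Ind_D^G\nu$ and $G/D$ acts faithfully on $D_1$. Let $\Gamma=Y/D$ be the Sylow $2$-subgroup of $G/D$, let $W=D$, and let $\gamma$ be the odd part of $\nu$. Then (i) holds with equality. Property (ii) holds because each element of $Y$ sends $\nu$ to a Galois conjugate. So $V$ is almost monomial.
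\end{proof}

In the next lemma $\Gamma$ is any $2$-group and need not act faithfully, and $m=1$ is allowed.

\begin{lem}\label{lem:count}
Let $G$ be solvable, let $Y\le G$ have odd index, and let $\eta:Y\to M=\Z_m\rtimes\Gamma$ be surjective, with $m$ odd. Let $r$ be the product of the primes dividing $m$. For $H\le G$ and a coset $\omega=gY$ fixed by $H$, put $\eta_\omega(h)=\eta(g^{-1}hg)$, and call $\omega$ \emph{good} if $|\eta_\omega(H)|=r|\Gamma|$.

Then some subgroup $H=C\rtimes P$ has an odd number of good cosets, where $P$ is a $2$-group and $C$ is cyclic of an order with the same prime divisors as $m$.
\end{lem}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being trivial. Let $A$ be a minimal normal subgroup. It is an elementary abelian $\ell$-group.

\smallskip
(a) The case $\ell=2$. Here $A\le Y$. Apply induction to $G/A$ and $Y/A\to M/\eta(A)$, and let $\tilde H$ be the preimage of the resulting subgroup. Let $C$ be a lift of odd order of its cyclic part, and put $H=N_{\tilde H}(C)$. Then $H$ has the required form, and $\tilde H=AH$ by the Frattini argument.

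For a fixed coset $\omega$, the normal $2$-subgroup $\eta_\omega(A)$ of $M$ centralises $\Z_m$. Hence $\eta_\omega([A,C])=1$, and $\eta_\omega(A)=\eta_\omega(C_A(C))\le\eta_\omega(H)$. So $\eta_\omega(H)=\eta_\omega(\tilde H)$, and the good cosets are the same as in $G/A$.

\smallskip
(b) The case of odd $\ell$. Put $L=1$ if $\eta(A\cap Y)=1$, and otherwise let $L$ be the Sylow $\ell$-subgroup of $\Z_m$. Induction, applied to $G/A$ and $YA/A\to M/L$, gives a subgroup $\bar C\rtimes\bar P$. Lift $\bar P$ to a $2$-group $P$. Let $\Omega$ be the set of cosets of $Y$ which lie in good cosets of $YA$. It has odd size, and $P$ acts on it.

Consider the pairs $(\omega,C)$, where $\omega\in\Omega$ and $C$ is a cyclic group such that
\begin{itemize}
\item $C$ fixes $\omega$ and maps onto $\bar C$;
\item all prime divisors of $|C|$ divide $m$, and $|\eta_\omega(C)|=r$.
\end{itemize}
We claim that each $\omega$ occurs in an odd number of pairs. Let $A_\omega$ be the stabiliser of $\omega$ in $A$, and let $S$ be its stabiliser in the preimage of $\bar C$. Then $S/A_\omega\cong\bar C$, so $|S|$ is odd and $\eta_\omega(S)\le\Z_m$. There are three cases.
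\begin{itemize}
\item $L=1$ and $\ell\nmid m$. The groups $C$ are the complements of $A_\omega$ in $S$. They form one conjugacy class of $S$, so their number is odd.
\item $L=1$ and $\ell\mid m$. The groups $C$ are those generated by one of the $|A_\omega|$ elements of $S$ over a fixed generator of $\bar C$. Each $C$ arises from $|C\cap A|$ of these elements. Both numbers are odd.
\item $L\ne1$. Here $C=C_0\times\langle a\rangle$, where $C_0$ is a complement of $A_\omega$ in $S$, $a\in C_{A_\omega}(C_0)$ and $\eta_\omega(a)\ne1$. The map $\eta_\omega$ is nontrivial on $A_\omega$ and trivial on $[A_\omega,C_0]$. So its kernel on $C_{A_\omega}(C_0)$ is a hyperplane. The number of complements is odd, and the number of lines outside a hyperplane is a power of $\ell$.
\end{itemize}
This proves the claim. The total number of pairs is therefore odd, and so is the number of pairs fixed by $P$. Hence some $C$, normalised by $P$, occurs in an odd number of fixed pairs. The cosets in these pairs are exactly the good cosets of $CP$.
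\end{proof}

\begin{lem}\label{lem:mono}
If $G$ is solvable and $V$ is almost monomial, then $v(\delta(V))<v(N)$.
\end{lem}

\begin{proof}
Take $C\rtimes P$ from Lemma~\ref{lem:count}, with $C=\langle c\rangle$ of order $n$. The maps from $(\Z/m)^\times$ and $(\Z/n)^\times$ to $(\Z/r)^\times$ have kernels of odd order. So we may regard $\Gamma$ as a subgroup of each of these groups, and (ii) holds for the $n$-th roots of unity as well.

Let $\Omega$ be the set of cosets $\omega$ fixed by $C$ with $|\eta_\omega(C)|=r$. If $P$ fixes $\omega\in\Omega$, then $\eta_\omega(P)$ acts faithfully on $\eta_\omega(C)$, and so $\eta_\omega(P)\cong P/C_P(C)$. Since a good coset exists, all these $\omega$ are good, and some $t\in P$ inverts $C$. In particular $|\Omega|$ is odd.

If $\zeta$ is a root of unity of order $h\mid n$, then
\[
\sum_{j\in(\Z/n)^\times}\zeta^j=\mu(h)\frac{\varphi(n)}{\varphi(h)},
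\]
and this is odd only for $h=r$. Let $J$ be a set of representatives for $(\Z/n)^\times/\Gamma$. By (i),
\[
\sum_{j\in J}\chi(c^j)\equiv\sum_{\omega:\,c\omega=\omega}\ \sum_{j\in(\Z/n)^\times}\eta_\omega(c)^j\equiv|\Omega|\equiv1\pmod2 .
\]
Let $V(h)$ be the sum of the weight spaces $V_\nu$ of $C$ with $\nu$ of order $h$, and let $\Gamma_h$ be the image of $\Gamma$ in $(\Z/h)^\times$. By (ii) the left side above equals
\[
\sum_{h\mid n}\mu(h)\cdot\frac{\dim V(h)}{|\Gamma_h|}\cdot\frac{\varphi(n)/\varphi(h)}{|\Gamma|/|\Gamma_h|}.
\]
The second factor is an integer, because $\Gamma_h$ permutes the characters of order $h$ freely and preserves their multiplicities. The third is an integer by Lagrange's theorem. Hence $\dim V(h)/|\Gamma_h|$ is odd for some $h$. If $h=1$, then $\dim V^C$ is odd and we are done, since $N$ is even.

Let $h>1$. Then $t$ interchanges $V_\nu$ and $V_{\bar\nu}$, so
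\[
\dim V(h)^{\langle t\rangle}=\frac12\sum_{\nu\text{ of order }h}a_\nu,\qquad a_\nu=\dim V_\nu^{\langle t^2\rangle}.
\]
Each $V_\nu$ is a Real representation of $\langle t\rangle$. The antilinear map $t$ pairs the nonreal eigenvalues of $t^2$, and it is a quaternionic structure on the eigenspace for $-1$. Thus $a_\nu\equiv\dim V_\nu\bmod2$. By (ii) the numbers $a_\nu$ are constant on the orbits of $\Gamma$. So $\dim V(h)^{\langle t\rangle}$ is an odd multiple of $|\Gamma_h|/2$.

By M\"obius inversion this dimension is an integer combination of the numbers $\dim V^{C'\langle t\rangle}$ with $C'\le C$. Therefore $v(\delta(V))<v(|\Gamma|)\le v(N)$.
\end{proof}

We can now finish the proof of part 2. By Lemma~\ref{lem:block} we may replace $V$ by a block, whose dimension divides $N$. If that dimension is odd we are done. So we may assume that $G\subset\OO(V)$ and that all abelian normal subgroups are cyclic. Take $D$ as in Lemma~\ref{lem:struct}.

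If $D$ is not a $2$-group, then $V$ has a marking. The claim follows from Lemmas~\ref{lem:test}, \ref{lem:ind} and~\ref{lem:mono}.

If $D$ is a $2$-group, then case 2 of Lemma~\ref{lem:struct} holds. For $e\ge2$ the $2$-group $F$ is neither cyclic nor generalised quaternion, so it contains an involution $y\notin D$. This involution is conjugate in $F$ to $-y$, and so its fixed point space has dimension $N/2$. For $e\le1$ the number $N=|G:G_D|\dim V_\nu$ is a power of two, and Lemma~\ref{lem:two} applies.\qed

\subsection{Proof of Theorem \ref{thm:density}}

The groups $G_1(2,p,n)$ show that $\mathcal I$ contains the multiples of $4$. As in the proof of Theorem~\ref{thm:series}, wreath products show that $\mathcal I$ is closed under taking multiples. The groups $G_2(2,q)$ therefore put into $\mathcal I$ all multiples of $2(4^j+1)$, $j\ge2$. It remains to treat the complement.

Call a nontrivial irreducible character of a quasisimple group \emph{standard} if it is a character of $\SL_2(p)$ or $\PSL_2(p)$ with $p$ prime, or the deleted permutation character of an alternating group. Let $\mathcal D$ consist of the degrees of all other nontrivial irreducible characters of quasisimple groups, together with all products of two standard degrees which belong to the same simple group. We need a variant of the sparsity theorem of Liebeck and Shalev \cite{LS07}.

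\begin{lem}\label{lem:sparse}
The sum of the reciprocals of the members of $\mathcal D$ converges.
\end{lem}

\begin{proof}
The products contribute $O(\sum j^{-2})$. By the classification, and omitting finitely many groups, we need only consider alternating groups and groups of Lie type.

The sum of $\theta(1)^{-1/4}$ over the irreducible characters of $A_j$ is bounded independently of $j$ \cite{LS04}. For large $j$ the degrees other than $1$ and $j-1$ are at least $j(j-3)/2$, so they contribute $O(j^{-3/2})$. The double cover has $e^{O(\sqrt j)}$ faithful irreducible characters, each of degree at least $2^{(j-3)/2}$.

Now take a quasisimple group of Lie type. Let $k$ be the rank of the algebraic group, and let $q$ be the field parameter (an odd power of $\sqrt2$ or $\sqrt3$ for the Suzuki and Ree groups). There are absolute constants $c,c'>0$ such that the nontrivial degrees are at least $cq^k$ \cite{LaSe}, and at most $B^{c'/k}$ irreducible characters have degree at most $B$ \cite[Theorem 9.1]{LTT}. So for large $k$ the contribution is $O(q^{-k/2})$. For bounded $k$ the number of distinct degrees is bounded, by Lusztig's classification of characters (see \cite{LS05}), and the contribution is $O(q^{-k})$. The total converges, because for $k=1$ only proper prime powers $q$ occur.
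\end{proof}

Call $n$ \emph{admissible} if it is prime to $10$ and $2n$ has no divisor in $\mathcal D$. Consider the odd parts of those members of $\mathcal D$ which are not divisible by $4$. None of them equals $1$, since $\SL_2(5)$ is the only quasisimple group with an irreducible character of degree $2$. Choose $y\ge5$ so that the reciprocals of the odd parts exceeding $y$ have sum less than $1/2$. Then asymptotically at least half of the integers without prime factors up to $y$ are admissible. So it suffices to prove the following lemma.

\begin{lem}
If $n$ is admissible, then $2n\notin\mathcal I$.
\end{lem}

\begin{proof}
Let $G\subset\OO(V)$ be a counterexample with $N=2n$ minimal. Divisors of $n$ are admissible. So by Lemma~\ref{lem:block}, every irreducible constituent of the restriction of $V_\C$ to a normal subgroup is faithful.

An orthogonal map of determinant $-1$ on $V$ has an odd dimensional fixed point space, so $G$ contains no such map. It follows that there is no decomposition $V_\C=X\oplus\bar X$ which is permuted by $G$. Indeed, an element interchanging the summands would be antilinear for a complex structure on $V$, and would have determinant $(-1)^n$.

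\smallskip
(a) \emph{The Fitting subgroup lies in $\{\pm1\}$.} An abelian normal subgroup is cyclic, of order $m$ say. If $m>2$, then $G$ permutes its weights simply transitively through a subgroup of $(\Z/m)^\times$ which contains $-1$ and has order dividing $2n$. This subgroup is $\{\pm1\}$ times a group of odd order. The two orbits of the odd factor give a forbidden decomposition.

So the Fitting subgroup is a $2$-group. Suppose that it is not abelian. Then $V_\C$ is a sum of $n$ faithful conjugate constituents of degree $2$ for it. As $n$ is odd, they belong to real representations. The subgroup is then dihedral, and a noncentral involution has determinant $(-1)^n$. This proves (a).

\smallskip
Let $E$ be the product of the components of $G$. By (a) we have $C_G(E)\le\{\pm1\}$. Let $\theta=\bigotimes\theta_i$ be a constituent of $\chi|_E$, with one factor for each component $S_i$. All $\theta_i$ are nontrivial, and $\theta(1)$ divides $2n$. By admissibility the $\theta_i$ are standard, and the simple groups $S_i/Z(S_i)$ are pairwise nonisomorphic. Each of these is $\PSL_2(p)$ or $A_j$ with $j\ge7$, and has an outer automorphism group of order $2$. So each $S_i$ is normal and $G/E$ is a $2$-group. Therefore $N/\theta(1)$ is $1$ or $2$.

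\smallskip
(b) \emph{The case $N=\theta(1)$.} All $\theta_i$ are real valued, and only one of them, say $\theta_1$, has even degree. Indicators are multiplicative, so they all belong to real representations. Products of subgroups show that $\delta(V)$ divides $\prod\delta(\theta_i)$. It is thus enough to find an odd dimensional fixed point space for $\theta_1$.

For $A_j$ the subgroup $A_{j-1}$ fixes a line. Otherwise (C) shows that $\theta_1$ is a character of $\PSL_2(p)$. Its degree is $2\bmod4$, so it equals $p+\epsilon$, where $\epsilon=\pm1$ and $p\equiv\epsilon\bmod4$. Let $T$ be the cyclic torus of even order $(p-\epsilon)/2$. By the character table of $\PSL_2(p)$, the value of $\theta_1$ on the involutions is $\pm2$, and
\[
\theta_1|_T=2\,\mathrm{reg}_T+\epsilon(\kappa+\bar\kappa)
\]
for a linear character $\kappa$ with $\kappa^2\ne1$. Hence the subgroup $T^2$ of index $2$ has a fixed point space of dimension $4$. A dihedral group with rotation subgroup $T^2$ has one of dimension $(4\pm2)/2$, which is odd.

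\smallskip
(c) \emph{The case $N=2\theta(1)$.} The character $\theta$ is real valued, since otherwise $\theta+\bar\theta$ gives a forbidden decomposition. So each $\theta_i$ is real of odd degree, and each $S_i$ is simple. There are two possibilities for $\theta_i$. It may be a Steinberg character or a deleted permutation character, and then it extends to a real representation of $\Aut(S_i)$. Or it is one of the two characters of degree $(p+1)/2$ of $\PSL_2(p)$ with $p\equiv1\bmod4$, and these two are interchanged by $\PGL_2(p)$.

If $\theta$ is invariant in $G$, it therefore extends to a real representation $W$ of $G$. Then $V=W\otimes\R^2$, where $G$ acts absolutely irreducibly on $\R^2$. Some element acts on $\R^2$ as a reflection, and it has determinant $(-1)^n$ on $V$. This is impossible.

So some $\theta_i$, say $\theta_1$, has a second conjugate $\theta_1'$, and $G$ induces $\PGL_2(p)$ on $S=S_1$. On the subgroup $S\times C_G(S)$ of index $2$ we have
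\[
\chi=\theta_1\otimes\beta+\theta_1'\otimes\beta',
\]
where $\beta$ and $\beta'$ are real valued of odd degree. Let $C\le S$ be the upper unitriangular subgroup. Each character $\nu\ne1$ of $C$ occurs exactly once in $\theta_1+\theta_1'$. So $C_G(S)$ acts on $V_\nu$ with character $\beta$ or $\beta'$.

Put $k=v(p-1)\ge2$. Let $t$ be a $2$-element which induces a diagonal automorphism of order $2^k$ on $S$. Then $t^{2^k}$ is the square of an element of $C_G(S)$. It has determinant $1$ on $V_\nu$, and so its fixed point space in $V_\nu$ has odd dimension. The group $\langle t\rangle$ has $(p-1)/2^k$ orbits on the characters $\nu\ne1$, each with stabiliser $\langle t^{2^k}\rangle$. Hence $\dim V^{\langle t\rangle}-\dim V^{C\langle t\rangle}$ is a sum of an odd number of odd numbers. This final contradiction proves the lemma and the theorem.
\end{proof}

\section{The remaining dimensions}\label{sec:rem}

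Let $N=2^kn$ with $k\ge1$ and $n$ odd. The values $\delta=1,2,\dots,2^{k-1}$ all occur in dimension $N$, and for solvable groups no others do. For arbitrary finite groups only the value $2^k$ is left undecided. It is impossible for $n=1$. By Theorem~\ref{thm:series} and wreath products, it occurs if $n$ has a divisor $2^{j2^k}+1>5$. We have not determined all $n$ for which it occurs, even for $k=1$.

The series $G_2$ does not account for all of them. Let $q=512$, and choose $b\not\equiv\pm1$ with $b^2\equiv1\bmod511$. Let a generator of $\Z_4$ interchange the factors of $\SL_2(q)\times\SL_2(q)$. It sends the character $\lambda\otimes\lambda^b$ of $B\times B$ to its $b$-th power. The proof of Theorem~\ref{thm:series} then applies to $\theta_\lambda\otimes\theta_{\lambda^b}$ and gives $2\cdot513^2\in\mathcal I$. But $513^2=3^6\cdot19^2$ has no divisor of the form $4^j+1$ with $j\ge1$.

\end{document}
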